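# Large deviations of SLE$_\infty$ up to the boundary: radial, whole-plane and chordal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, as $\kappa\to\infty$, the Loewner maps of radial and whole-plane $\mathrm{SLE}_\kappa$ satisfy a large deviation principle on the closed disk and for all times at once. The topology is given by a parabolic Hölder norm of any exponent $\alpha<1$, with any polynomial weight in time, and the rate function is the Loewner–Kufarev energy. In the radial case, neither the exponent nor the weight can be improved. We also prove a large deviation principle for the entire chordal $\mathrm{SLE}_\kappa$, answering a question of Ang, Park and Wang. Its leaves concentrate on the horocycles at the target point.

## 1 Introduction

The Schramm–Loewner evolution $\mathrm{SLE}_\kappa$ [Sch] is the growth process obtained by driving Loewner's equation with a Brownian motion of variance $\kappa$. In the unit disk $\mathbb D$, the equation reads
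$$
\partial_tf_t(z)=-zf_t'(z)H_t(z),\qquad H_t(z)=\int_{S^1}\frac{\zeta+z}{\zeta-z}\,\rho_t(d\zeta),\tag{1.1}
$$
where the $\rho_t$ are probability measures on $S^1$. The solution $f_t$ maps $\mathbb D$ conformally onto a domain $D_t$, with $f_t(0)=0$ and $f_t'(0)=e^{-t}$. We consider three variants, each with $\rho_t=\delta_{\zeta_t}$.

- *Radial* $\mathrm{SLE}_\kappa$ has $t\ge0$, $f_0=\mathrm{id}$ and $\zeta_t=e^{iW_t}$, where $W=\sqrt\kappa B$ and $B$ is a standard Brownian motion.
- *Whole-plane* $\mathrm{SLE}_\kappa$ has $t\in\mathbb R$, and $\zeta$ is the stationary version of the same process.
- *Chordal* $\mathrm{SLE}_\kappa$ joins two distinct points $a,b\in S^1$, and fills the disk when $\kappa>8$ [RS]. Until it hits $0$, we can index it by conformal radius from $0$. It then solves (1.1) for $t\ge 0$, with a different process $\zeta$.

For a probability measure $\mu$ on $S^1$, put $I(\mu)=\frac12\int\phi'(\theta)^2d\theta$ if $\mu=\phi^2d\theta$ with $\phi\in W^{1,2}(S^1)$, and $I(\mu)=\infty$ otherwise. The *Loewner–Kufarev energy* of a chain $f$ is
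$$\mathcal E(f)=\int I(\rho_t)\,dt .$$
Building on Donsker and Varadhan [DV], Ang, Park and Wang [APW] proved that radial $\mathrm{SLE}_\kappa$ on $[0,1]$ satisfies the large deviation principle (LDP) with rate function $\mathcal E$ as $\kappa\to\infty$. They use the Carathéodory topology, that is, locally uniform convergence in the open disk. This topology does not control $\partial D_t$, which could have long thin fjords. They also ask for a chordal LDP. The difficulty there is that the half-plane capacity parametrization has a trivial limit, a point also discussed in [VW].

For $\kappa\to0$, stronger topologies and infinite time are treated in [PW, G, AP]. For $\kappa\to\infty$, Viklund and Wang [VW] described the chains of finite energy, but we know of no LDP beyond [APW]; see also the survey [W].

We need two topologies. For the first, write $F_t=e^tf_t$. Let $\|f\|_{\alpha,n}$ be the $\alpha$-Hölder norm, including the supremum norm, of $(z,t)\mapsto F_t(z)$ on $\mathbb D\times[n,n+1]$ for the metric $|z-w|+|t-s|^{1/2}$. Let $\mathcal S^{\alpha,\varepsilon}$ be the space of radial (or of whole-plane) chains for which
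$$
\|f\|_{\alpha,\varepsilon}:=\sup_n\,(1+|n|)^{-\varepsilon}\|f\|_{\alpha,n}
$$
is finite, with the metric given by this norm. Here $n$ runs over the integers in the time range. Convergence in $\mathcal S^{\alpha,\varepsilon}$ implies that the curves $\partial D_t$ converge uniformly, and uniformly over all $t\ge0$.

The second topology forgets time. Put $m_z(w)=(w+z)/(1+\bar zw)$. A *chordal chain towards $b$* is a family $\mathcal D$ of simply connected subdomains of $\mathbb D$, totally ordered by inclusion, with two properties:

- (a) For each $z\in\mathbb D$, the members containing $z$ are exactly the domains $m_z(f^z_t(\mathbb D))$, $t\ge0$, where $f^z$ is a radial chain that extends continuously to $\overline{\mathbb D}\times[0,\infty)$.
- (b) Every neighborhood of $b$ contains a member.

The boundary loops of the members are the *leaves*. We compare two loops by their uniform distance modulo reparametrization. We compare two chordal chains by the resulting Hausdorff distance $d$ between their sets of leaves. For chordal $\mathrm{SLE}_\kappa$, let $\mathcal D^\kappa$ be the family of all its unexplored domains.

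We begin with the limits.

**Proposition 1.1.** *Let $0<\alpha<1$ and $\varepsilon>0$. As $\kappa\to\infty$, radial and whole-plane $\mathrm{SLE}_\kappa$ converge in probability in $\mathcal S^{\alpha,\varepsilon}$ to $f_t(z)=e^{-t}z$. The chain $\mathcal D^\kappa$ converges in probability, for $d$, to the family of disks in $\mathbb D$ tangent to $S^1$ at $b$, together with $\mathbb D$ itself.*

The chordal limit has a heuristic explanation. Seen from $0$, the driving point behaves like a fast Brownian motion conditioned to avoid the image of $b$. Its occupation density is therefore $\pi^{-1}\sin^2(\theta/2)$, and this density generates tangent disks. It has $I=1/8$, which suggests subtracting $1/8$ from $I$ in the chordal rate function.

All our LDPs are for $\kappa\to\infty$ with speed $\kappa$. Thus an LDP with good rate function $\mathcal I$ means that $\mathcal I$ has compact sublevel sets and that, for Borel sets $A$,
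$$
-\inf_{A^\circ}\mathcal I\le\liminf\kappa^{-1}\log\mathbb P[A]\le\limsup\kappa^{-1}\log\mathbb P[A]\le-\inf_{\bar A}\mathcal I .
$$

**Theorem 1.2.**

*(i) Let $0<\alpha<1$ and $\varepsilon>0$. For large $\kappa$, radial and whole-plane $\mathrm{SLE}_\kappa$ lie almost surely in $\mathcal S^{\alpha,\varepsilon}$. They satisfy the LDP in this space with good rate function $\mathcal E$.*

*(ii) For every $\kappa>0$, radial $\mathrm{SLE}_\kappa$ almost surely has the following properties. On $\mathbb D\times[0,1]$, the map $F$ is neither uniformly Lipschitz in $z$ nor uniformly $\frac12$-Hölder in $t$. Moreover,*
$$\limsup_{t\to\infty}\frac{\log\sup_{\mathbb D}|F_t|}{\log t}\ge\frac1{4\kappa}.$$

So in the radial case (i) is false for $\alpha=1$, and it is false if $(1+n)^\varepsilon$ is replaced by any weight $n^{o(1)}$.

Let $I^L$ denote the Loewner energy of a Jordan curve and $\operatorname{cap}$ the logarithmic capacity. Combining (i) with [VW] gives an LDP for a single interface.

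**Corollary 1.3.** *For whole-plane $\mathrm{SLE}_\kappa$ and $0<\alpha<1$, the map $f_0$ satisfies the LDP in $C^\alpha(\overline{\mathbb D})$. At a normalized conformal map onto a Jordan domain with boundary $\eta$, the good rate function equals $\frac1{16}\big(I^L(\eta)+2\log\operatorname{cap}\eta\big)$. It is infinite elsewhere.*

We turn to the chordal case. For a radial chain $f$ and $b\in S^1$, define
$$
\mathcal E_b(f)=\int_0^\infty\Big(I(\rho_t)-\frac18\Big)dt
$$
if $t\mapsto I(\rho_t)$ is locally integrable and $b\in\overline{D_t}$ for all $t$. We will see that the integrand is then nonnegative almost everywhere. Otherwise put $\mathcal E_b(f)=\infty$. For a chordal chain, put
$$
\mathcal E_{\rm ch}(\mathcal D)=\sup_{z\in\mathbb D}\mathcal E_{b_z}(f^z),\qquad b_z=m_z^{-1}(b).
$$

**Theorem 1.4.** *Consider chordal $\mathrm{SLE}_\kappa$ in $\mathbb D$ from $a$ to $b$.*

*(i) Let $0<\alpha<1$. Indexed by conformal radius from $0$, it satisfies the LDP with good rate function $\mathcal E_b$, in the topology generated by the seminorms $\|\cdot\|_{\alpha,n}$, $n\ge0$.*

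*(ii) For large $\kappa$, $\mathcal D^\kappa$ is almost surely a chordal chain towards $b$. It satisfies the LDP for the metric $d$ with good rate function $\mathcal E_{\rm ch}$.*

The proof of Theorem 1.2 starts from [APW] and adds a moment bound of order $\kappa$ for the Hölder norm, uniform in time. We use a radial version of the reverse-flow martingale and the grid argument of Rohde and Schramm [RS]. Derivative estimates were used to strengthen the $\kappa\to0$ LDP in [G]. Theorem 1.4 rests on the coordinate change of Schramm and Wilson [SW] and on an LDP for the angle between the driving point and the target.

Section 2 collects the known results that we use. Section 3 contains the proofs, and Section 4 some comments.

## 2 Measure-driven Loewner evolution

Let $\mathcal N_+$ and $\mathcal N$ be the spaces of measures $\rho=\rho_t(d\zeta)\,dt$ on $S^1\times[0,\infty)$ and on $S^1\times\mathbb R$, where each $\rho_t$ is a probability measure. Both are compact for weak convergence on bounded time intervals. Let $\mathcal S_+$ and $\mathcal S$ be the spaces of normalized radial and whole-plane chains, with the *Carathéodory topology* of locally uniform convergence in $(z,t)$.

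The inverse maps $g_t=f_t^{-1}$ solve $\partial_tg_t=g_tH_t(g_t)$. For fixed $s$, the maps $f_{s,t}=g_s\circ f_t$, $t\ge s$, form the radial chain driven by $\rho$ from time $s$ on. We will use the standard Koebe and Herglotz bounds
$$
\begin{gathered}
\frac{|z|}{(1+|z|)^2}\le|F_t(z)|\le\frac{|z|}{(1-|z|)^2},\\
\Big|\frac{zF_t'}{F_t}\Big|+\Big|\frac{F_t''}{F_t'}\Big|+|H_t|\le\frac{C}{1-|z|},\qquad|H_t'|\le\frac C{(1-|z|)^2}.
\end{gathered}\tag{2.1}
$$

The Loewner transform $\rho\mapsto f$ is a bijection [P]. On bounded time intervals it is a homeomorphism [MS, Proposition 6.1], so it is also a homeomorphism $\mathcal N_+\to\mathcal S_+$. In the whole-plane case, (2.1) gives
$$
f_t=\lim_{s\to-\infty}e^{-s}f_{s,t},\tag{2.2}
$$
locally uniformly in $(z,t)$ and uniformly in $\rho$. So the transform is a continuous bijection $\mathcal N\to\mathcal S$, and by compactness a homeomorphism.

**Theorem 2.1** ([APW]). *Radial and whole-plane $\mathrm{SLE}_\kappa$ satisfy the LDP in $\mathcal S_+$ and $\mathcal S$, respectively, with good rate function $\mathcal E$.*

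This is stated in [APW] for the driving measure on $[0,1]$ with $\zeta_0=1$. Brownian scaling extends it to any bounded interval. An independent uniform rotation does not change the rate function, since $I$ is rotation invariant. The Dawson–Gärtner theorem [DZ, Theorem 4.6.1] then gives the statement above.

**Theorem 2.2** ([VW, Theorems 1.1 and 1.4], [RW, Proposition 2.9]). *If $f\in\mathcal S$ has finite energy, then each $D_t$ is a Jordan domain whose boundary has finite Loewner energy. If $\eta$ is a Jordan curve surrounding a domain $D$ of conformal radius $e^{-t}$ at $0$, then*
$$
I^L(\eta)=16\inf\{\mathcal E(f):f\in\mathcal S,\ D_t=D\}+2\log\frac{e^{-t}}{\operatorname{cap}\eta}.
$$
*The energy $I^L$ is Möbius invariant, and a curve with $I^L\le E$ is a quasicircle with constant depending only on $E$.*

We strengthen topologies with the inverse contraction principle (compare [DZ, Theorem 4.2.4]).

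**Lemma 2.3.** *Let $X\subset Y$ be metrizable spaces with continuous inclusion, and let $X$-valued variables $\xi^\kappa$ satisfy the LDP in $Y$ with rate function $\mathcal I$. Suppose that for each $L$ there is a compact set $\mathcal K_L\subset X$ with*
$$\limsup\kappa^{-1}\log\mathbb P[\xi^\kappa\notin\mathcal K_L]\le-L.$$
*Then $\{\mathcal I<L\}\subset\mathcal K_L$, and the LDP holds in $X$ with good rate function $\mathcal I$.*

*Proof.* The lower bound for the open set $Y\setminus\mathcal K_L$ gives the inclusion, and hence goodness. If $A$ is closed in $X$, then $A\cap\mathcal K_L$ is closed in $Y$. If $O$ is open in $X$, then $O\cup(Y\setminus\mathcal K_L)$ is open in $Y$. Apply the LDP in $Y$ to these sets and let $L\to\infty$. ∎

In our applications $\xi^\kappa$ lies almost surely in a $\sigma$-compact subset of $X$. There the two topologies have the same Borel sets, so the non-separability of Hölder spaces causes no difficulty.

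## 3 Proofs of the main results

Sections 3.1 and 3.2 prove Theorem 1.2(i), and Section 3.3 proves its optimality. Sections 3.4 and 3.5 treat the chordal case.

### 3.1 A derivative estimate

Fix $0<r\le1/4$ and $\kappa\ge16/r^2$, and put
$$
q=\frac{\kappa r^2}2,\qquad p=2r+\frac{\kappa r(1-r)}2 .
$$
Direct substitution gives
$$
4\le\frac{\kappa r^2}4\le rp\le q-r,\qquad q+r\le2rp\le p.\tag{3.1}
$$

Conjugating a chain by a rotation does not change its norms. In this subsection and the next we may therefore take $\zeta$ stationary in the radial case too. Set
$$G_t(z)=|F_t'(z)|\,|F_t(z)|^{r-1}.$$

**Lemma 3.1.** *There is an absolute constant $C$ such that, for radial and whole-plane $\mathrm{SLE}_\kappa$, all $t$, and $1/2\le|z|<1$,*
$$\mathbb E[G_t(z)^p]\le C^p(1-|z|)^{-2rp}.$$

*Proof.* By (2.2) and Fatou's lemma, it suffices to treat the radial case. For $0\le s\le t$, put $h_s=f_{t-s,t}$ and $\xi_s=\zeta_{t-s}$. Then $\xi$ is a circular Brownian motion of variance $\kappa$, and
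$$
\partial_sh_s=-h_s\frac{\xi_s+h_s}{\xi_s-h_s},\qquad h_0=\mathrm{id},\qquad h_t=f_t .
$$
Write $h_s(z)/\xi_s=e^{i(X_s+iY_s)}$, and define
$$
A_s=\Big|\frac{zh_s'(z)}{h_s(z)}\Big|,\quad\Delta=\cosh Y-\cos X,\quad P=\frac{\sin^2X}{\Delta^2},\quad Q=\frac{\sinh^2Y}{\Delta^2}.
$$
Since $\cot\frac{X+iY}2=(\sin X-i\sinh Y)/\Delta$, there is a standard Brownian motion $\beta$ such that
$$
dX=-\frac{\sin X}\Delta ds+\sqrt\kappa\,d\beta,\qquad dY=\frac{\sinh Y}\Delta ds,\qquad d\log A=\frac{1+P-Q}2ds.
$$
We have $2\cosh Y/\Delta=P+Q+1$ and $2\cos X/\Delta=P+Q-1$. Itô's formula therefore gives
$$
d\log\sinh Y=\frac{1+P+Q}2ds,\qquad
\frac{d\Delta}\Delta=\Big(Q-P+\frac\kappa4(P+Q-1)\Big)ds+\sqrt\kappa\,\frac{\sin X}\Delta d\beta .
$$

Consider
$$M_s=A_s^p\,(\sinh Y_s)^{-q}\,\Delta_s^r\,e^{(q-r)s}.$$
The drift of $dM/M$ is
$$
\frac p2(1+P-Q)-\frac q2(1+P+Q)+r(Q-P)+\frac{\kappa r}4(P+Q-1)+\frac\kappa2r(r-1)P+q-r .
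$$
It vanishes, because $p+q=2r+\kappa r/2$ and $p-q=2r+\kappa r/2-\kappa r^2$. So $M$ is a positive local martingale. With $y=Y_0=-\log|z|\le\log2$, we get $\mathbb E[M_t]\le3^ry^{-q}$.

Since $Y$ increases, $\Delta_t\ge\sinh Y_t\tanh(Y_t/2)\ge\frac y3\sinh Y_t$. Also $e^t/\sinh Y_t\ge2|F_t(z)|$. Hence
$$
\mathbb E\big[A_t^p\,(2|F_t(z)|)^{q-r}\big]\le9^ry^{-q-r}.
$$
Now $A_t\ge\frac12|F_t'/F_t|$, and $|F_t(z)|\ge2/9$ by (2.1). By (3.1), we can lower the exponent $q-r$ to $rp$ at the cost of a factor $(9/4)^p$. Finally, $y^{-q-r}\le(1-|z|)^{-2rp}$. ∎

### 3.2 Large deviations in the Hölder norm

**Proposition 3.2.** *For $0<\alpha<1$ there are $c,C,\kappa_0>0$, depending only on $\alpha$, with the following property. For radial and whole-plane $\mathrm{SLE}_\kappa$ with $\kappa\ge\kappa_0$,*
$$
\mathbb P[\|f\|_{\alpha,n}>\lambda]\le(C/\lambda)^{c\kappa}\qquad\text{for all }n\text{ and all }\lambda>0.
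$$

*Proof.* Take $r=(1-\alpha)/4$ and $\kappa_0=16/r^2$. For $k\ge1$, let $\Lambda_k$ consist of the $8^k$ pairs
$$
(z,t)=\big((1-2^{-k})e^{2\pi ij/2^k},\ n+l4^{-k}\big),\qquad0\le j<2^k,\quad0\le l<4^k .
$$
Put $N=\sup_k\max_{\Lambda_k}2^{-3rk}G_t(z)$. Lemma 3.1 and $rp\ge4$ give
$$
\mathbb E[N^p]\le C^p\sum_{k\ge1}2^{k(3-rp)}\le C^p.\tag{3.2}
$$

By (1.1) and (2.1), for $|z|\ge1/2$,
$$
|\nabla_z\log G|\le\frac C{1-|z|},\qquad|\partial_t\log G|\le\frac C{(1-|z|)^2}.
$$
If $2^{-k-1}<1-|z|\le2^{-k}$ and $t\in[n,n+1]$, then $G_t(z)$ is therefore comparable to the value of $G$ at a nearest point of $\Lambda_k$. Thus
$$
G_t(z)\le CN(1-|z|)^{-3r},\qquad\tfrac12\le|z|<1,\quad t\in[n,n+1].
$$

The radial derivative of $|F_t|^r$ is at most $rG_t$, and $3r<1$. Integrating from $|z|=1/2$ gives $\sup|F_t|^r\le C(1+N)$. Put $N'=(1+N)^{1/r}$. Since $|F_t'|=G_t|F_t|^{1-r}$ and $3r\le1-\alpha$, we obtain
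$$
|F_t|\le CN',\qquad|F_t'|\le CN'(1-|z|)^{\alpha-1},\qquad|\partial_tF_t|\le CN'(1-|z|)^{\alpha-2}.
$$
The last bound uses (1.1). All three hold for $|z|\le1/2$ as well, by Koebe's estimates.

By the Hardy–Littlewood theorem, the second bound gives $|F_t(z)-F_t(w)|\le CN'|z-w|^\alpha$. For the time increment, let $\delta=|t-s|^{1/2}$ and pass through the point $(1-\delta)z$:
$$
|F_t(z)-F_s(z)|\le CN'(\delta^\alpha+\delta^2\delta^{\alpha-2}).
$$
Hence $\|f\|_{\alpha,n}\le CN'$. By (3.2), $\mathbb E\|f\|_{\alpha,n}^{rp}\le C^{rp}$ for a new constant $C$. Markov's inequality and $rp\ge\kappa r^2/4$ complete the proof. ∎

*Proof of Theorem 1.2(i).* Choose $\alpha<\alpha'<1$ and $0<\varepsilon'<\varepsilon$. By the Arzelà–Ascoli theorem and interpolation of Hölder norms, the set of chains with $\|f\|_{\alpha',\varepsilon'}\le\lambda$ is compact in $\mathcal S^{\alpha,\varepsilon}$. Apply Proposition 3.2 with exponent $\alpha'$. When $\kappa\ge\kappa_0$ and $c\kappa\varepsilon'\ge2$,
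$$
\mathbb P[\|f\|_{\alpha',\varepsilon'}>\lambda]\le(C/\lambda)^{c\kappa}\sum_n(1+|n|)^{-c\kappa\varepsilon'}\le3(C/\lambda)^{c\kappa}.
$$
The result follows from Theorem 2.1 and Lemma 2.3. ∎

*Proof of Corollary 1.3.* Apply the contraction principle to $f\mapsto f_0$, and evaluate the resulting infimum by Theorem 2.2. ∎

### 3.3 Optimality

*Proof of Theorem 1.2(ii).* **The exponents.** For $w$ in the upper half-plane, consider $(i\delta)^{-1}\log f_{\delta^2t}(e^{i\delta w})$. It is the value at time $t$ of the solution of
$$
\partial_sx=-\delta\cot\big(\delta(x-\widetilde W_{t-s})/2\big),\qquad x_0=w,
$$
where $\widetilde W_t=W_{\delta^2t}/\delta$ has the law of $W$. As $\delta\to0$, the vector field tends to $-2/(x-\widetilde W_{t-s})$. The rescaled maps therefore converge in law, locally uniformly, to the half-plane Loewner maps $\hat f_t$ driven by $W$. The quotients
$$
\frac{|\hat f_t(w)-\hat f_t(w')|}{|w-w'|}\qquad\text{and}\qquad\frac{|\hat f_t(w)-\hat f_s(w)|}{|t-s|^{1/2}}
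$$
are then limits in law of the corresponding quotients of $F$, at times of order $\delta^2$.

Take the deterministic driver equal to $0$ on $[0,1]$ and to $2$ afterwards. It has $\hat f_1(w)=\sqrt{w^2-4}$ and
$$\hat f_{1+y^2}(2+iy)=\hat f_1(2+i\sqrt5\,y).$$
Both quotients are thus unbounded near $w=2$, $t=1$. At fixed points and times they depend continuously on the driver in $L^1$. By the support theorem for Brownian motion, each quotient exceeds any given $L$ with positive probability, at suitable fixed points and times.

Consequently, with positive probability, the corresponding seminorm of $F$ on $\mathbb D\times[0,t]$ is at least $L$ for every $t>0$. By Blumenthal's zero–one law this probability is $1$. Now let $L\to\infty$.

**The weight.** Suppose that $|W_u-W_s|\le1$ for $u\in[s,s+\ell]$. This event has probability at least $e^{-\pi^2\kappa\ell/8}\ge e^{-2\kappa\ell}$. On it, the solution of $\dot V=\cot((V-W)/2)$ with $V_s=W_s+\pi$ stays in $[W_s+\pi-1,W_s+\pi+1]$.

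The orbit of $-\zeta_s$ therefore stays away from the driving point, and $f_{s,s+\ell}(\mathbb D)$ contains all points of $\mathbb D$ near $-\zeta_s$. Since $F_{s+\ell}=e^\ell F_s\circ f_{s,s+\ell}$, (2.1) gives $\sup|F_{s+\ell}|\ge\frac29e^\ell$.

Take $s=j^2$ and $\ell=(\log j)/(2\kappa)$. For large $j$, these events are independent and have probability at least $1/j$. By the Borel–Cantelli lemma, infinitely many of them occur, which proves the claim. ∎

### 3.4 Chordal SLE seen from an interior point

Let $\kappa\ge32$, and write $\psi(\theta)=\sin(\theta/2)$ and $\chi(\theta)=\cot(\theta/2)$. By [SW, Theorem 3], chordal $\mathrm{SLE}_\kappa$ indexed by conformal radius from $0$ is radial $\mathrm{SLE}_\kappa(\kappa-6)$. That is, with $\zeta_t=e^{iW_t}$, $g_t(b)=e^{iV_t}$ and $\Theta=W-V\in(0,2\pi)$,
$$
dW=\sqrt\kappa\,dB+\frac{\kappa-6}2\chi(\Theta)\,dt,\qquad dV=-\chi(\Theta)\,dt.\tag{3.3}
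$$
The angle $\Theta$ is an autonomous diffusion with generator
$$\mathcal G=\frac\kappa2\partial_\theta^2+\frac{\kappa-4}2\chi\,\partial_\theta.$$
It never reaches $\{0,2\pi\}$, by comparison with a Bessel process of dimension $3-8/\kappa>2$.

We first control the singular drift.

**Lemma 3.3.** *Let $R_T=\int_0^T\chi(\Theta_t)^2dt$. Then $\mathbb E[e^{\kappa R_T/64}]\le\psi(\Theta_0)^{-1/2}e^{\kappa T/16}$.*

*Proof.* The function $u=\psi^{-1/2}\ge1$ satisfies
$$
\frac{\mathcal Gu}u=\frac\kappa{16}-\Big(\frac\kappa{32}-\frac12\Big)\chi^2\le\frac\kappa{16}-\frac\kappa{64}\chi^2 .
$$
Hence $u(\Theta_t)\exp(\kappa R_t/64-\kappa t/16)$ is a supermartingale. ∎

Identify $S^1$ with $\mathbb R/2\pi\mathbb Z$. Put $J(\mu)=I(\mu)-\frac18$ if $I(\mu)<\infty$ and the continuous density of $\mu$ vanishes at $\theta=0$. Put $J(\mu)=\infty$ otherwise.

By Wirtinger's inequality, $J\ge0$, with equality only at $\pi^{-1}\psi^2d\theta$. The function $I$ is convex and lower semicontinuous, and on its sublevel sets weak convergence implies uniform convergence of densities. So $J$ is convex and lower semicontinuous too. Hardy's inequality on $(0,2\pi)$ gives
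$$
\int\chi^2d\mu\le C(1+J(\mu)).\tag{3.4}
$$

**Lemma 3.4.** *The measures $\sigma^\kappa=\delta_{\Theta_t}dt$ satisfy the LDP in $\mathcal N_+$ with good rate function $\int_0^\infty J(\sigma_t)\,dt$.*

*Proof.* For $U\in C(S^1)$, let $\lambda(U)$ be the top Dirichlet eigenvalue of $\frac12\partial_\theta^2+\frac18+U$ on $(0,2\pi)$, with positive eigenfunction $\varphi$. The Rayleigh–Ritz formula says that
$$\lambda(U)=\sup_\mu\{\mu(U)-J(\mu)\}.$$
By convex duality, $J$ is the Legendre transform of $\lambda$. The eigenvalue is simple and isolated, so $\lambda$ is differentiable on finite-dimensional subspaces.

Since $\varphi'$ does not vanish at the endpoints, $u=\varphi/\psi$ is bounded above and below by positive constants. It satisfies
$$(\psi^2u')'=2(\lambda(U)-U)\psi^2u.$$
Moreover $\psi^2u'=\varphi'\psi-\varphi\psi'$ vanishes at both endpoints. Integrating gives $|u'|\le C\psi$. Therefore
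$$
\frac{\mathcal Gu}u=\kappa(\lambda(U)-U)-2\chi\frac{u'}u,
$$
where the last term is bounded independently of $\kappa$. The martingale $u(\Theta_t)\exp(-\int_0^t(\mathcal Gu/u)(\Theta_s)\,ds)$ now yields
$$
\log\mathbb E\exp\Big(\kappa\int_0^tU(\Theta_s)\,ds\Big)=\kappa t\lambda(U)+O(1),
$$
uniformly in $\kappa$ and in the starting point.

Let $(U_t)$ be a $C(S^1)$-valued dyadic step function of time with bounded support. The Markov property gives
$$
\lim_{\kappa\to\infty}\kappa^{-1}\log\mathbb E\,e^{\kappa\sigma^\kappa(U)}=\int_0^\infty\lambda(U_t)\,dt .
$$
These test functions generate the topology of the compact space $\mathcal N_+$. The limit is finite and differentiable on each finite-dimensional space of them. The Gärtner–Ellis theorem and its projective limit [DZ, Theorem 2.3.6 and §4.6] give the LDP, with rate function
$$
\sup_U\Big\{\sigma(U)-\int\lambda(U_t)\,dt\Big\}=\sup_n\sum_{i\ge0}2^{-n}J(\sigma^{n,i}).
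$$
Here $\sigma^{n,i}$ is the average of $\sigma_t$ over $[i2^{-n},(i+1)2^{-n}]$.

We identify this supremum by the argument used for $I$ in [APW]. By Jensen's inequality, it is at most $\int J(\sigma_t)\,dt$. For almost every $t$, the averages over the dyadic intervals containing $t$ converge weakly to $\sigma_t$. Lower semicontinuity and Fatou's lemma give the reverse inequality. ∎

Let $\mathcal X^\alpha$ be the space of radial chains with all $\|f\|_{\alpha,n}$ finite, with the topology generated by these seminorms.

**Lemma 3.5.** *For each $0<\alpha<1$, the chain driven by (3.3) lies almost surely in $\mathcal X^\alpha$ for large $\kappa$. For every $L$ there is a compact set $\mathcal K_L\subset\mathcal X^\alpha$ such that $\mathbb P[f\notin\mathcal K_L]\le2e^{-\kappa L}$ for all large $\kappa$.*

*Proof.* Fix $\alpha'\in(\alpha,1)$ and $n\ge0$, and let $\tau$ be the first time that $R$ reaches a level $\ell$. Define $\widetilde W$ by switching off the drift of $W$ at time $\tau$.

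By Girsanov's theorem, $\widetilde W$ is a Brownian motion of variance $\kappa$ on $[0,n+1]$ under the measure $Z\,d\mathbb P$. Here $Z$ is the stochastic exponential of a martingale with quadratic variation at most $\kappa\ell/4$, so $\mathbb E[Z^{-1}]\le e^{\kappa\ell/4}$. The Cauchy–Schwarz inequality and Proposition 3.2 give
$$
\mathbb P[\|f\|_{\alpha',n}>\lambda]\le\mathbb P[R_{n+1}\ge\ell]+e^{\kappa\ell/8}(C/\lambda)^{c\kappa/2}.
$$
Using Lemma 3.3, choose first $\ell$ and then $\lambda=\lambda_n$ so that the right side is at most $e^{-\kappa(L+n)}$ for all $\kappa\ge\max(\kappa_0(\alpha'),32)$. The set $\mathcal K_L=\{f:\|f\|_{\alpha',n}\le\lambda_n\text{ for all }n\}$ is compact in $\mathcal X^\alpha$. Summing over $n$ proves the bound, and letting $L\to\infty$ proves the first claim. ∎

*Proof of Theorem 1.4(i).* **Existence of the LDP.** For $\sigma\in\mathcal N_+$, define
$$
V_t(\sigma)=V_0-\int_0^t\!\!\int\chi\,d\sigma_s\,ds
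$$
whenever the integrals converge absolutely, and put $V\equiv V_0$ otherwise. Define $V^j(\sigma)$ in the same way, with $\chi$ replaced by $\chi\min(1,j^2/\chi^2)$. This function is continuous on the circle, so $V^j:\mathcal N_+\to C[0,\infty)$ is continuous. Also
$$
\sup_{t\le T}|V_t(\sigma)-V^j_t(\sigma)|\le\frac1j\int_0^T\!\!\int\chi^2d\sigma_s\,ds .
$$
By (3.4), this tends to zero uniformly on sublevel sets of $\int J(\sigma_t)\,dt$. By Lemma 3.3, for each $\delta>0$,
$$
\lim_{j\to\infty}\limsup_{\kappa\to\infty}\kappa^{-1}\log\mathbb P[R_T/j>\delta]=-\infty .
$$
These are the two hypotheses of the approximate contraction principle [DZ, Theorem 4.2.23]. So $(\sigma^\kappa,V(\sigma^\kappa))$ satisfies the LDP with the contracted rate function.

The driving measure is the image of $\sigma^\kappa$ under $(\theta,t)\mapsto(\theta+V_t,t)$, and this image depends continuously on the pair $(\sigma,V)$. Hence $f$ satisfies the LDP in $\mathcal S_+$, with good rate function
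$$
\widetilde{\mathcal E}(f)=\inf\Big\{\int_0^\infty J(\sigma_t)\,dt:\ \rho_t\text{ is }\sigma_t\text{ rotated by }V_t(\sigma)\text{ for a.e. }t\Big\}.
$$
By Lemmas 3.5 and 2.3, the LDP holds in $\mathcal X^\alpha$ as well.

**Identification of the rate function.** Suppose $\widetilde{\mathcal E}(f)<\infty$. By rotation invariance, $I(\rho_t)$ is locally integrable and $\widetilde{\mathcal E}(f)=\int(I(\rho_t)-\frac18)\,dt$. The condition that $b\in f_t(\overline{\mathbb D})$ for all $t$ is closed in $\mathcal X^\alpha$, and it holds almost surely for chordal SLE. By the LDP lower bound, it holds for $f$. Thus $\mathcal E_b(f)=\widetilde{\mathcal E}(f)$.

Conversely, suppose that $I(\rho_t)$ is locally integrable and $b\in\overline{D_t}$ for all $t$. Write $\rho_t=\phi_t^2d\theta$. Then
$$
\|(\phi_t^2)'\|_2\le2\|\phi_t\|_\infty\|\phi_t'\|_2\le C(1+I(\rho_t)).
$$
So for almost every $t$, the Taylor series of $H_t$ converges absolutely on $\overline{\mathbb D}$, and $\|H_t\|_\infty\le C(1+I(\rho_t))$.

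Choose $z_n\in D_n$ with $z_n\to b$. The orbits $t\mapsto g_t(z_n)$, $t\le n$, solve $\dot w=wH_t(w)$. They have nondecreasing modulus and are equicontinuous on bounded intervals. A subsequence converges to a path $e^{iV_t}$ on the circle, starting at $b$. By dominated convergence,
$$i\dot V_t=H_t(e^{iV_t})\qquad\text{for almost every }t.$$
The real part of this identity is $0=2\pi\phi_t(V_t)^2$. Its imaginary part is then
$$\dot V_t=\int\chi(V_t-\theta)\,\phi_t(\theta)^2d\theta,$$
where the integral converges absolutely because $\phi_t(V_t)=0$.

Let $\sigma_t$ be $\rho_t$ rotated by $-V_t$. We have shown that $V=V(\sigma)$ and $J(\sigma_t)=I(\rho_t)-\frac18$ for almost every $t$. In particular, the integrand in $\mathcal E_b$ is nonnegative, and $\widetilde{\mathcal E}(f)\le\mathcal E_b(f)$. Together with the first direction, this proves $\widetilde{\mathcal E}=\mathcal E_b$. ∎

### 3.5 The entire chordal SLE

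We first place all chordal chains in a compact space. Consider the connected compact sets $K$ with $S^1\subset K\subset\overline{\mathbb D}$, with the Hausdorff metric. Let $\mathcal W$ be the space of compact connected families $\mathcal C$ of such sets that are totally ordered by inclusion and contain both $S^1$ and $\overline{\mathbb D}$. All these conditions are closed, so $\mathcal W$ is compact for the induced Hausdorff metric. We identify a chordal chain $\mathcal D$ with
$$\{\overline{\mathbb D}\setminus D:D\in\mathcal D\}\cup\{\overline{\mathbb D}\}\in\mathcal W .$$

Fix $z\in\mathbb D$. By the Carathéodory kernel theorem, the conformal radius at $0$ of the component of $m_z^{-1}(\mathbb D\setminus K)$ containing $0$ is continuous in $K$. Here we set it to $0$ if $z\in K$. On each $\mathcal C\in\mathcal W$ it thus takes every value in $[0,1]$, and nested components with equal radius coincide. These components therefore define a chain $f^z(\mathcal C)\in\mathcal S_+$.

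The map $f^z:\mathcal W\to\mathcal S_+$ is continuous. Indeed, suppose $\mathcal C_n\to\mathcal C$, $t_n\to t$, and $K_n\in\mathcal C_n$ has radius $e^{-t_n}$. Every subsequential limit of $K_n$ lies in $\mathcal C$ and has radius $e^{-t}$, so the kernel theorem applies again. Consequently
$$\mathcal E_{\rm ch}(\mathcal C):=\sup_z\mathcal E_{b_z}(f^z(\mathcal C))$$
is lower semicontinuous on $\mathcal W$.

**Lemma 3.6.** *If $\mathcal C\in\mathcal W$ and $E=\mathcal E_{\rm ch}(\mathcal C)<\infty$, then $\mathcal C$ is a chordal chain towards $b$.*

*Proof.* By Lemmas 3.5 and 2.3, each $f^z$ is continuous on $\overline{\mathbb D}\times[0,\infty)$. Let $K\in\mathcal C$ and $z\in\mathbb D\setminus K$, and let $D=m_z(f^z_T(\mathbb D))$ be the component of $z$.

The loops $m_z\circ f_t^z|_{S^1}$, $0\le t\le T$, all lie in $K$. Their winding number around any point of $\mathbb D\setminus K$ is thus constant in $t$, and it equals $1$ at $t=0$. Hence $D=\mathbb D\setminus K$, which proves (a).

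For (b), extend the driving measure of $f^z$ on $[0,T]$ by the uniform measure at all other times. The resulting whole-plane chain has energy at most $E+T/8$, and its domain at time $T$ is $m_z^{-1}(D)$. The closure of this domain contains $0$ and $b_z\in S^1$, so its capacity is at least $1/4$. By Theorem 2.2,
$$
I^L(\partial D)\le16(E+T/8)-2T+2\log4=16E+2\log4 .
$$
The domains $\mathbb D\setminus K$ are therefore quasidisks with a common constant, so their diameters are bounded by a constant times their inradii.

Since $\mathcal C$ is connected, it contains sets $K\ne\overline{\mathbb D}$ arbitrarily close to $\overline{\mathbb D}$. Their complements have arbitrarily small inradius, hence arbitrarily small diameter, and have $b$ in their closure. This proves (b). ∎

**Lemma 3.7.** *Let $\mathcal D$ be a chordal chain and $\delta>0$. There are $z$ and $T$ such that every chordal chain $\mathcal D'$ with*
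$$
\sup_{\overline{\mathbb D}\times[0,T]}\big|m_z\circ f^z(\mathcal D)-m_z\circ f^z(\mathcal D')\big|\le\delta\tag{3.5}
$$
*satisfies $d(\mathcal D,\mathcal D')\le3\delta$.*

*Proof.* Choose a member $D\subset B(b,\delta)$, a point $z\in D$, and $T$ with $D=m_z(f^z_T(\mathbb D))$. The leaves up to time $T$ are matched within $\delta$. The remaining leaves of $\mathcal D$ lie in $\overline B(b,\delta)$, and those of $\mathcal D'$ lie in $\overline B(b,2\delta)$. ∎

*Proof of Theorem 1.4(ii).* For $\kappa>8$, the trace is continuous, space-filling and tends to $b$ [RS]. Thus $\mathcal D^\kappa$ defines an element of $\mathcal W$ and satisfies (b).

By conformal invariance, $f^z(\mathcal D^\kappa)$ is the chain of Section 3.4 with endpoints $m_z^{-1}(a)$ and $b_z$. The threshold on $\kappa$ in Lemma 3.5 does not depend on the endpoints. So for large $\kappa$, property (a) holds almost surely for all rational $z$. It then holds for all $z$. Indeed, every member contains a rational point, and changing the base point only changes time continuously and composes the maps with continuously varying Möbius maps.

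**Lower bound.** Let $\mathcal E_{\rm ch}(\mathcal D)<\infty$ and $\delta>0$, and take $z,T$ from Lemma 3.7. Condition (3.5) defines a neighborhood of $f^z(\mathcal D)$ in $\mathcal X^\alpha$. By part (i),
$$
\liminf\kappa^{-1}\log\mathbb P[d(\mathcal D^\kappa,\mathcal D)\le3\delta]\ge-\mathcal E_{b_z}(f^z(\mathcal D))\ge-\mathcal E_{\rm ch}(\mathcal D).
$$

**Upper bound.** Let $A$ be $d$-closed and $L<\inf_A\mathcal E_{\rm ch}$. By compactness of $\mathcal W$, it suffices to find for each $\mathcal C\in\mathcal W$ a neighborhood $O\subset\mathcal W$ with
$$
\limsup\kappa^{-1}\log\mathbb P[\mathcal D^\kappa\in A\cap O]\le-L.\tag{3.6}
$$

Suppose first that $\mathcal E_{\rm ch}(\mathcal C)>L$. Then $\mathcal E_{b_z}(f^z(\mathcal C))>L$ for some $z$. By lower semicontinuity, $\mathcal E_{b_z}>L$ on a closed neighborhood of $f^z(\mathcal C)$ in $\mathcal S_+$. Take $O$ to be its preimage and apply the LDP in $\mathcal S_+$.

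Now suppose that $\mathcal E_{\rm ch}(\mathcal C)\le L$. By Lemma 3.6, $\mathcal C$ is a chordal chain $\mathcal D$, and $\mathcal D\notin A$. Choose $\delta$ with $d(\mathcal D,A)>3\delta$. Take $z,T$ from Lemma 3.7, and take $\mathcal K_L$ from Lemma 3.5 for the chain seen from $z$.

On the compact set $\mathcal K_L\cup\{f^z(\mathcal D)\}$, the topologies of $\mathcal S_+$ and $\mathcal X^\alpha$ agree. Hence there is a neighborhood $O$ of $\mathcal C$ such that (3.5) holds whenever $\mathcal D'\in O$ and $f^z(\mathcal D')\in\mathcal K_L$. The event in (3.6) therefore forces $f^z(\mathcal D^\kappa)\notin\mathcal K_L$, which proves (3.6).

**Goodness.** A sequence with $\mathcal E_{\rm ch}\le L$ has a subsequence converging in $\mathcal W$. The limit also has $\mathcal E_{\rm ch}\le L$, so it is a chordal chain by Lemma 3.6. For each $z$, the chains $f^z$ converge in $\mathcal S_+$ within $\{\mathcal E_{b_z}\le L\}$, which is compact in $\mathcal X^\alpha$. They therefore converge in $\mathcal X^\alpha$, and Lemma 3.7 gives convergence for $d$. ∎

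*Proof of Proposition 1.1.* An LDP with a good rate function that has a unique zero implies convergence in probability to that zero. The only zero of $\mathcal E$ is $f_t(z)=e^{-t}z$.

If $\mathcal E_b(f)=0$, then $\sigma_t=\pi^{-1}\psi^2d\theta$ for almost every $t$. So $V$ is constant and $H_t(z)=1-z/b$, which gives
$$
f_t(z)=\frac{e^{-t}z}{1-(1-e^{-t})z/b}.
$$
The images are the disks tangent to $S^1$ at $b$ that contain $0$. Applying this at every base point identifies the unique zero of $\mathcal E_{\rm ch}$. ∎

## 4 Comments

1. The chordal energy has a half-plane form. Let $\sigma_t=\phi_t^2d\theta$ be the driving measure in the rotating frame of Section 3.4. Put $x=-\cot(\theta/2)$ and $v_t(x)=\phi_t^2/(2\psi^2)$, so that $2\pi v_t$ is the normal velocity of the leaf in the uniformizing half-plane. Integration by parts and a change of variables give
$$
I(\rho_t)-\frac18=\frac12\int_0^{2\pi}\big((\phi_t/\psi)'\big)^2\psi^2d\theta=\frac12\int_{\mathbb R}\big(\partial_x\sqrt{v_t}\big)^2dx .
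$$
The time integral of the last expression is invariant under time changes and under affine changes of $x$. It is the half-plane analogue of the Loewner–Kufarev energy; compare the discussion of the chordal case in [VW].

2. The leaves cannot be replaced by the trace. By Proposition 1.1, the radial trace $f_t(\zeta_t)$ is uniformly close to $e^{-t}\zeta_t$ with probability tending to $1$. Its number of macroscopic oscillations in $[0,1]$ thus tends to infinity. No LDP with good rate function can hold for it in the uniform topology, even modulo reparametrization.

3. We have not addressed the question in [APW] about fluctuations of $\mathrm{SLE}_\infty$. Proposition 1.1 identifies the limits around which they should be studied, now including the chordal one.
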